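\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cb}{C^{1+\beta,\frac{1+\beta}{2}}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title[Two-phase singular parabolic problems]{Optimal regularity up to the boundary for two-phase singular fully nonlinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that viscosity solutions of $|F(x,t,D^2u)-\partial_tu|\le K|u|^{\gamma-1}$, $0<\gamma<1$, are of class $C^{1+\alpha,\frac{1+\alpha}{2}}$, with the optimal exponent $\alpha=\gamma/(2-\gamma)$, whenever the homogeneous equation has estimates with a larger exponent. Neither the solution nor the source needs to have a sign, and the estimate holds up to the parabolic boundary. The power may be replaced by any nonnegative continuous function with a $\gamma$-H\"older primitive. For nonnegative solutions, we obtain the optimal growth at the free boundary with no regularity assumption on the coefficients.
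\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Reaction terms of order $|u|^{\gamma-1}$, with $0<\gamma<1$, appear in models of porous catalysts and of quenching. They blow up where $u$ vanishes, so the classical theory gives no estimate near the free boundary $\partial\{u\neq0\}$. Scaling suggests that solutions should be of class $C^{1+\alpha,\frac{1+\alpha}{2}}$, where
\[
\alpha:=\frac{\gamma}{2-\gamma},
\]
and explicit examples show that no more can be expected.

Our model is the two-phase free boundary problem
\begin{equation}\label{fbp}
\left\{
\begin{array}{ll}
F(x,t,D^2u)-\partial_tu=\gamma|u|^{\gamma-1}\left(a_+\chi_{\{u>0\}}-a_-\chi_{\{u<0\}}\right)&\text{in }\{u\ne0\},\\[0.1cm]
\nabla u\text{ has no jump}&\text{on }\{u=0\},
\end{array}
\right.
\end{equation}
where $F$ is uniformly elliptic and $a_\pm\in\R$. Ara\'ujo, S\'a and Urbano \cite{ASU} studied the case $u\geq0$, $a_+=1$, for operators that are $1$-homogeneous and continuous in space. They showed that limits of positive solutions of a penalised equation are locally of class $\Cb$ for $\beta<\min\{\alpha,\alpha_F\}$, where $\alpha_F$ is the exponent of gradient regularity for the homogeneous equation. They also showed that these limits grow at most like $r^{1+\beta}$ away from the free boundary, for every $\beta<\alpha$.

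In this paper, we reach the exponent $\alpha$ for all viscosity solutions, of any sign, of the differential inequality
\begin{equation}\label{E}
\left|F(x,t,D^2u)-\partial_tu\right|\le g(u).
\end{equation}
The estimates depend on $g$ only through the condition
\begin{equation}\label{M}
\int_Ig(s)\,ds\le K|I|^\gamma\qquad\text{for every bounded interval }I\subset\R,
\end{equation}
which $g(s)=\gamma|s|^{\gamma-1}$ satisfies with $K=2$. Our main result (Theorem \ref{local}) is the bound
\begin{equation}\label{main}
\|u\|_{\Cb(G_{1/2})}\le C\left(\|u\|_{L^\infty(G_1)}+K^{\frac1{2-\gamma}}\right),
\end{equation}
where $G_r=B_r\times(-r^2,0]$, for every
\begin{equation}\label{range}
0<\beta\le\frac{\gamma}{2-\gamma},\qquad\beta<\alpha_F.
\end{equation}
The operator need not be homogeneous or convex. If it is linear, convex or concave, with continuous coefficients, then $\beta=\alpha$ is allowed for every $\gamma\in(0,1)$. When $F$ is also uniformly continuous in time, the estimate holds up to the whole parabolic boundary, corners included, for $C^{1,\beta}$ domains and $\Cb$ data (Theorem \ref{global}). For nonnegative solutions, we obtain
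\[
\sup_{G_r}u\le C\left(u(0,0)+r^{\frac2{2-\gamma}}\right)
\]
from uniform ellipticity alone (Theorem \ref{growth}). Both the exponent $\alpha$ and condition \eqref{M} are optimal (Remark \ref{sharp}). A restriction involving $\alpha_F$ is unavoidable, since $g=0$ is allowed. We do not settle the borderline case $\beta=\alpha_F\le\alpha$; for nonnegative solutions of \eqref{fbp}, it reduces to the same question for bounded sources (Remark \ref{borderline}).

The one-phase theory starts with Phillips \cite{P} and Alt and Phillips \cite{AP}, who treated minimisers. The fully nonlinear elliptic problem was studied by Ara\'ujo and Teixeira \cite{AT}. After \cite{ASU}, Kim and Urbano \cite{KU1} reached the exponent $\alpha$ for nonnegative limiting solutions and $1$-homogeneous operators $F(D^2u)$. In \cite{KU2}, they obtained the optimal growth for degenerate equations with convex or concave $F$. For the heat operator, see Audrito and Sanz-Perela \cite{ASP}. The arguments in \cite{ASU,AT,KU1,KU2} begin with an estimate for a power of $u$, and rely on the sign of the solution. In the two-phase case, optimal regularity for minimisers is due to Giaquinta and Giusti \cite{GG} (see also \cite{LP}), who only need the potential to be $\gamma$-H\"older continuous in $u$. Estimate \eqref{main} is a nonvariational and parabolic counterpart of their theorem. For fully nonlinear elliptic two-phase problems, Lipschitz bounds in the Bernoulli regime $\gamma=0$ are proved in \cite{DS,NST}, and nonsingular powers are treated in \cite{BSHS}. We know of no earlier optimal estimate for sign-changing solutions of fully nonlinear equations in the singular range $0<\gamma<1$.

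The proof follows Caffarelli's approximation scheme \cite{C}. As in Imbert and Silvestre \cite{IS2}, the approximation must be uniform with respect to the affine function subtracted from $u$. As in \cite{DS,KU2}, one must recover the homogeneous equation across the free boundary in the limit. Here the rescaled source is never small pointwise; only its integrals with respect to $u$ are. Where the gradient does not vanish, such a source is absorbed by a convex change of the unknown that is close to the identity. At critical points this fails, and we use instead a barrier whose vertex jumps over the levels at which $g$ is concentrated. These levels are selected by a one-dimensional convex envelope.

Section \ref{notation} contains the assumptions, the notion of solution and the classical results we use. In section \ref{compsec}, we compare solutions of \eqref{E} with solutions of the homogeneous equation. Section \ref{holdersec} provides H\"older estimates, and section \ref{growthsec} the optimal growth of nonnegative solutions. The interior and global estimates are proved in sections \ref{localsec} and \ref{globalsec}. The last section applies them to \eqref{fbp} and to its penalisation.

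\section{Notation, assumptions and definitions}\label{notation}

We write $z=(x,t)$, $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$ and $G_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$. A \emph{cylinder} is a set $Q=U\times(t_1,t_2]$, with $U\subset\R^n$ open and bounded, and $\partial_pQ=\overline Q\setminus Q$. We fix a bounded domain $\Omega$ and set $\Omega_T=\Omega\times(-T,0]$. Affine functions, denoted by $\ell$, depend on $x$ only. The Pucci operators with constants $0<\lambda\le\Lambda$ are $\mathcal M^\pm$, and $\|M\|$ is the operator norm of $M\in\Sym(n)$. A constant is \emph{universal} if it depends only on $n$, $\lambda$ and $\Lambda$.

The operator $F:\overline{\Omega_T}\times\Sym(n)\to\R$ is continuous, and we consider the following conditions, where $\omega$ is a modulus of continuity.

\begin{description}
\item[A1] $F(z,0)=0$ and $\Mm(N)\le F(z,M+N)-F(z,M)\le\Mp(N)$.

\smallskip
\item[A2] $|F(x,t,M)-F(y,t,M)|\le\omega(|x-y|)\|M\|$.

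\smallskip
\item[A3] There are $\alpha_F\in(0,1]$ and $C_F\geq1$ such that every bounded viscosity solution of $\partial_th=F(x,t,D^2h)$ in $G_r(z)\subset\Omega_T$ satisfies
\[
\inf_\ell\sup_{G_{\rho r}(z)}|h-\ell|\le C_F\,\rho^{1+\alpha_F}\sup_{G_r(z)}|h|,\qquad0<\rho\le1.
\]
\end{description}
Only at the fixed boundary do we need the following stronger form of \textbf{A2}.
\begin{description}
\item[A4] $|F(z,M)-F(z',M)|\le\omega(d(z,z'))\|M\|$.
\end{description}
The role of \textbf{A3} is to define $\alpha_F$. Under \textbf{A1} and \textbf{A4}, it holds with a universal $\alpha_F$, and with every $\alpha_F<1$ if $F$ is convex or concave \cite{W2}. For linear operators satisfying \textbf{A1} and \textbf{A2}, it holds with every $\alpha_F<1$, by the $W^{2,1}_p$ estimates of \cite{Kr}.

\begin{definition}
A \emph{weight} is a continuous function $g:\R\to[0,\infty]$ with
\[
[g]:=\sup_{|I|=1}\int_Ig(s)\,ds<\infty,
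\]
which is either finite, or infinite at a single point $s_0$. In the second case, we call $s_0$ the \emph{pole} of $g$ and require $|s-s_0|\,g(s)$ to be bounded near $s_0$.
\end{definition}

From now on, $g$ always denotes a weight. We say $\phi\in C^{2,1}$ \emph{touches $v$ from above at $z$} if, for some $r>0$, the maximum of $v-\phi$ over $G_r(z)$ is attained at $z$.

\begin{definition}\label{defsol}
A function $v\in C(Q)$ is a subsolution of
\begin{equation}\label{sub}
\partial_tv\le F(x,t,D^2v)+g(v)
\end{equation}
if the following holds at every $z\in Q$.
\begin{enumerate}
\item[(i)] If $g(v(z))<\infty$ and $\phi$ touches $v$ from above at $z$, then $\partial_t\phi(z)\le F(z,D^2\phi(z))+g(v(z))$.
\item[(ii)] If $v(z)=s_0$ is the pole of $g$, $\kappa>0$ and $\phi$ touches $v+\kappa(v-s_0)^+$ from above at $z$, then $\nabla\phi(z)=0$.
\end{enumerate}
We say $u$ solves \eqref{E} if $u$ is a subsolution of \eqref{sub} and $-u$ is a subsolution for the operator $-F(x,t,-M)$ and the weight $g(-s)$. We write $u\in\cS(g)$ if the same holds with both operators replaced by $\Mp$.
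\end{definition}

Condition (i) is equivalent to the usual one, with two-sided neighbourhoods in time, as one sees by adding $\epsilon/(t_0-t)$ to the test function. Condition (ii) is the viscosity form of the free boundary condition. It is void for finite weights, and it holds whenever $v$ is differentiable in $x$ at $z$. For $u\ge0$ and $s_0=0$, the two conditions (ii) just say that a test function touching $u$ from below at a zero has vanishing gradient. The example $u=|x_1|$ shows that they cannot be omitted. Under \textbf{A1}, solutions of \eqref{E} belong to $\cS(g)$.

\begin{remark}\label{scaling}
Let $u$ solve \eqref{E}, and let $r,S>0$ and $m\in\R$. Then
\[
\tilde u(x,t)=\frac{u(x_0+rx,t_0+r^2t)-m}{S}
\]
solves \eqref{E} with
\[
\tilde F(x,t,M)=\frac{r^2}SF\left(x_0+rx,t_0+r^2t,\frac S{r^2}M\right),\qquad\tilde g(s)=\frac{r^2}Sg(m+Ss).
\]
The classes $\cS(g)$ scale in the same way. The constants in \textbf{A1} and \textbf{A3} are unchanged, $\omega$ becomes $\omega(r\,\cdot)$, and
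\begin{equation}\label{sc1}
[\tilde g]=\frac{r^2}{S^2}\sup_{|I|=S}\int_Ig\le\frac{r^2}{S^2}(1+S)[g].
\end{equation}
Under \eqref{M}, we get $[\tilde g]\le Kr^2S^{\gamma-2}$. Since $(1+\alpha)(2-\gamma)=2$, it follows that
\begin{equation}\label{sc2}
[\tilde g]\le KN^{\gamma-2}\qquad\text{if }S\ge Nr^{1+\beta},\quad r\le1,\quad\beta\le\alpha.
\end{equation}
\end{remark}

We shall use four classical results on viscosity solutions. Below, $c\ge0$ is a constant.

\begin{description}
\item[R1] (Krylov--Safonov theory, see \cite{IS,W1}.) There are universal $\mu_0,\epsilon_0\in(0,1)$ and $C$ such that the following holds for bounded $h\in C(G_1)$. If $h\in\cS(c)$, then $\osc_{G_r}h\le Cr^{\mu_0}(\osc_{G_1}h+c)$ for $r\le1$. If $\partial_th\le\Mp(D^2h)+c$, then the local maximum principle $\sup_{G_{1/2}}h\le C(\|h^+\|_{L^1(G_1)}+c)$ holds. If $h\ge0$ and $\partial_th\ge\Mm(D^2h)-c$, then the weak Harnack inequality $\|h\|_{L^{\epsilon_0}(E)}\le C_E(\inf_{G_{1/4}}h+c)$ holds for each compact $E\subset B_1\times(-1,-1/16)$.

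\smallskip
\item[R2] (Strong maximum principle, see \cite{DL}.) An upper semicontinuous subsolution of $\partial_th\le\Mp(D^2h)$ in $B_r\times(t_1,t_2]$ that attains its maximum at $(x_0,t_0)$ equals that maximum for $t<t_0$.

\smallskip
\item[R3] (Solvability, see \cite{CKLS}.) Given $\psi\in C(\partial_pG_r)$ and $F$ satisfying \textbf{A1}, there is a solution $h\in C(\overline{G_r})$ of $\partial_th=F(x,t,D^2h)$ with $h=\psi$ on $\partial_pG_r$. It satisfies $|h|\le\max|\psi|$, and has a modulus of continuity depending only on $\psi$, $r$, $n$, $\lambda$ and $\Lambda$.

\smallskip
\item[R4] (Flat boundaries, see \cite{LZ}.) Let $F=F(M)$ satisfy \textbf{A1}. If $|h|\le1$ solves $\partial_th=F(D^2h)$ in $G_{1/2}\cap\{x_n>0\}$ and vanishes continuously on $\{x_n=0\}$, then $|h(z)-ax_n|\le C_1d(z,0)^2$ for some $|a|\le C_1$, with $C_1$ universal.
\end{description}
No convexity is needed in \textbf{R4}. It also follows from the elliptic boundary expansion of \cite{SS}, applied to $h(\cdot,0)$, since difference quotients in time show that $\partial_th$ is H\"older continuous up to $\{x_n=0\}$.

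Finally, $[u]_{\mu;Q}$ is the H\"older seminorm of exponent $\mu$ with respect to $d$, and
\[
\|u\|_{\Cb(Q)}:=\sup_Q\left(|u|+|\nabla u|\right)+\sup_{z\ne z_0\in Q}\frac{|u(z)-u(z_0)-\nabla u(z_0)\cdot(x-x_0)|}{d(z,z_0)^{1+\beta}}.
\]
We recall Campanato's criterion. If $U$ is a Lipschitz domain, $|u|\le N$ in $Q$, and
\begin{equation}\label{camp}
\inf_\ell\sup_{Q\cap G_r(z_0)}|u-\ell|\le Nr^{1+\beta}\qquad\text{for all }z_0\in Q,\ r>0,
\end{equation}
then $\|u\|_{\Cb(Q)}\le C(U,\beta)N$. Backward cylinders suffice, because the affine functions associated with two points can be compared on the earlier of the two time slices.

\section{Comparison with the homogeneous equation}\label{compsec}

In this section, we show that a source $g(v)$ is negligible when $[g]$ is small, however large $g$ may be pointwise.

\subsection{Convex changes of the unknown}
Let $v\in C(\overline Q)$. We call a finite, compactly supported measure $\nu\geq0$ on $\R$ \emph{adapted} if $\nu\ge g\,ds$ on an open interval containing $v(\overline Q)$, and $\nu$ has an atom at the pole of $g$, if there is one. The mass of $\nu$ can be taken arbitrarily close to $\int_{\min v}^{\max v}g$.

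\begin{lemma}\label{chain}
Let $F$ satisfy \textbf{\upshape A1}, let $v\in C(\overline Q)$ be a subsolution of \eqref{sub}, and let $\nu$ be adapted. Let $z\in Q$ and assume that, near $s=v(z)$, the function $\Theta$ is convex and strictly increasing, with $\Theta''\ge b\nu$ for some $b>0$. If $\phi$ touches $\Theta(v)$ from above at $z$ and $\nabla\phi(z)\ne0$, then $g(s)<\infty$ and, at $z$,
\begin{equation}\label{chainineq}
\frac{\partial_t\phi}a\le F\left(z,\frac{D^2\phi}a\right)+g(s)\left(1-\frac{\lambda b|\nabla\phi|^2}{a^3}\right),\qquad a:=\Theta'(s+).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\phi(z)=\Theta(s)$. If $s$ were the pole, the atom of $\nu$ would give $a_1,\kappa>0$ with $\Theta'(s-)<a_1<a_1(1+\kappa)<\Theta'(s+)$. Then
\[
\phi\ge\Theta(v)\ge\Theta(s)+a_1\left(v-s+\kappa(v-s)^+\right)
\]
in some $G_r(z)$, with equality at $z$, against Definition \ref{defsol}(ii).

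So $g$ is finite and continuous near $s$. Let $\tilde\Theta\in C^2$ solve $\tilde\Theta''=bg$, with $\tilde\Theta(s)=\Theta(s)$ and $\tilde\Theta'(s)=a$. Near $s$, the function $\Theta-\tilde\Theta$ is convex, hence nonnegative. Thus $\psi=\tilde\Theta^{-1}(\phi)$ touches $v$ from above at $z$, where
\[
\partial_t\psi=\frac{\partial_t\phi}a,\qquad D^2\psi=\frac{D^2\phi}a-\frac{b\,g(s)}{a^3}\nabla\phi\otimes\nabla\phi.
\]
The result follows from Definition \ref{defsol}(i) and \textbf{A1}.
\end{proof}

\subsection{Control in time}
The next estimate takes the place of Lemma \ref{chain} at critical points.

\begin{lemma}\label{parab}
Let $v\in C(\overline Q)$ be a subsolution of $\partial_tv\le\Mp(D^2v)+g(v)$ in $Q=U\times(t_1,t_2]$. Assume $v\le m_0+A|x-x_0|^2$ on $\partial_pQ$, for some $m_0\in\R$, $x_0\in\R^n$ and $A>0$. Then, for a universal $C_0$,
\[
v\le m_0+A|x-x_0|^2+C_0A(t-t_1)+\frac{C_0}A\int_{\min v}^{\max v}g\qquad\text{in }Q.
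\]
\end{lemma}

\begin{proof}
After translations and division by $A$, we may assume $A=1$, $x_0=0$ and $m_0=t_1=0$. Let $\nu$ be adapted, with mass $N$, and put $b=5/\lambda$.

\smallskip
\noindent\emph{Step 1: the good levels.} Let
\[
\Gamma(s)=\frac{s^2}2-b\int(s-\sigma)^+\,d\nu(\sigma),
\]
let $\Gamma_*$ be its convex envelope on $\R$, and set $\zeta=\Gamma-\Gamma_*$ and $Z=\{\zeta=0\}$. Then
\begin{equation}\label{zeta}
\zeta\ge0,\qquad\zeta''\le1-b\nu\ \text{ in }\R,\qquad\zeta''=1-b\nu\ \text{ in }\R\setminus Z.
\end{equation}
For either one-sided derivative and all $h\in\R$, we have
\[
0\le\zeta(s+h)\le\zeta(s)+\zeta'(s\pm)h+h^2/2.
\]
Therefore $|\zeta'(s\pm)|^2\le2\zeta(s)$, so $\sqrt\zeta$ is Lipschitz with constant $1/\sqrt2$, and
\begin{equation}\label{glaeser}
\zeta(s)\le\tfrac12\dist(s,Z)^2,\qquad|\zeta'(s\pm)|\le\dist(s,Z).
\end{equation}
Each component $J$ of $\R\setminus Z$ is bounded, since $\Gamma_*$ is affine on $J$ and grows quadratically at infinity. As $\zeta'$ tends to zero at both ends of $J$, \eqref{zeta} gives $|J|=b\nu(J)$. Hence
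\begin{equation}\label{badset}
|\R\setminus Z|\le bN\qquad\text{and}\qquad\sqrt\zeta\le bN.
\end{equation}

\noindent\emph{Step 2: the barrier.} The function
\[
H(x,s)=s-\sqrt{|x|^4+\zeta(s)}
\]
is strictly increasing and $2$-Lipschitz in $s$, and $H(x,v)\le0$ on $\partial_pQ$. Consider the continuous function $m(t)=\max_{x\in\overline U}H(x,v(x,t))$. We claim that
\begin{equation}\label{speed}
|Z\cap(0,m(t))|\le C't,\qquad C':=205\,n\Lambda,
\end{equation}
where the interval is empty if $m(t)\le0$. By \eqref{badset}, this yields
\[
v(x,t)\le m(t)+|x|^2+bN\le C't+|x|^2+2bN,
\]
and the lemma follows by letting $N$ decrease to $\int_{\min v}^{\max v}g$.

Suppose $|Z\cap(0,m(t))|-C't$ has a positive maximum at $t^*$. Then $m^*:=m(t^*)>0$, so $m^*=H(x^*,s^*)$, with $s^*=v(z^*)$ and $z^*=(x^*,t^*)\in Q$. For $t<t^*$,
\[
|Z\cap(m(t),m^*)|\ge C'(t^*-t)>0.
\]
Since $Z$ is closed and $m$ is continuous, we deduce that
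\[
m^*\in Z\qquad\text{and}\qquad m(t)\le m^*-C'(t^*-t).
\]
Thus $\tilde v:=v+C'(t^*-t)/2$ satisfies $H(x,\tilde v)\le m^*$ for $t\le t^*$. Define
\[
\Theta(s)=(s-m^*)^2-\zeta(s)\quad\text{for }s\ge m^*,\qquad\Theta(s)=0\quad\text{for }s<m^*.
\]
Then $s^*\ge m^*$ and
\begin{equation}\label{touch}
\Theta(\tilde v)\le|x|^4\quad\text{for }t\le t^*,\qquad\text{with equality at }z^*.
\end{equation}
Because $m^*\in Z$, \eqref{zeta} and \eqref{glaeser} give, for $s>m^*$,
\begin{equation}\label{Theta}
\tfrac12(s-m^*)^2\le\Theta\le(s-m^*)^2,\quad s-m^*\le\Theta'(s\pm)\le3(s-m^*),\quad\Theta''\ge b\nu.
\end{equation}

\noindent\emph{Step 3: the contradiction.} Assume first $x^*=0$. Then $s^*=m^*$, and $\sqrt2|x|^2+C't/2$ touches $v$ from above at $z^*$. Moreover $b\,g(m^*)\le1$, since otherwise $\zeta$ would be strictly concave near its minimum point $m^*$. Hence $C'/2\le2\sqrt2\,n\Lambda+\lambda/5$, which is false.

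Assume now $x^*\ne0$. By \eqref{touch} and \eqref{Theta}, $|x^*|^2\le s^*-m^*\le\sqrt2|x^*|^2$. So $\Theta'\ge|x^*|^2/2$ near $s^*$, and
\[
|x^*|^2\le a:=\Theta'(s^*+)\le3\sqrt2\,|x^*|^2.
\]
By \eqref{touch}, $\phi=|x|^4+C'|x^*|^2(t-t^*)/4$ touches $\Theta(v)$ from above at $z^*$. At that point,
\[
\frac{\partial_t\phi}a\ge\frac{C'}{17},\qquad\frac{D^2\phi}a\le12I,\qquad\frac{\lambda b|\nabla\phi|^2}{a^3}\ge\frac{80}{54\sqrt2}>1.
\]
Lemma \ref{chain} gives $C'\le204\,n\Lambda$, which is again false. This proves \eqref{speed}.
\end{proof}

\subsection{An asymptotic comparison principle}
The \emph{upper limit} of a locally bounded sequence $(w_k)$ is the upper semicontinuous function
\[
\overline w(z)=\sup\Big\{\limsup_{k\to\infty}w_k(z_k)\ :\ z_k\to z\Big\}.
\]
In the next result, no bound on the slopes of the affine functions is assumed. The quartic penalisation used to isolate critical points is borrowed from the theory of geometric equations (see \cite{BG}).

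\begin{proposition}\label{comparison}
Let $Q=U\times(t_1,t_2]$, and let $F_k$ be operators on $\overline Q$ satisfying \textbf{\upshape A1} and
\begin{equation}\label{flat}
|F_k(x,t,M)-F_k(y,t,M)|\le\delta_k\|M\|,\qquad\delta_k\to0.
\end{equation}
Let $v_k,h_k\in C(\overline Q)$ satisfy
\[
\partial_tv_k\le F_k(x,t,D^2v_k)+g_k(v_k),\qquad\partial_th_k\ge F_k(x,t,D^2h_k)\qquad\text{in }Q,
\]
where $[g_k]\to0$ and $h_k\to h$ uniformly. Let $\ell_k$ be affine functions such that $w_k=v_k-\ell_k$ is uniformly bounded, with upper limit $\overline w$ in $\overline Q$. If $\overline w\le h$ on $\partial_pQ$, then $\overline w\le h$ in $Q$.
\end{proposition}

\begin{proof}
We may assume $t_2=0$ and, translating $g_k$, that $\ell_k=p_k\cdot x$. Suppose $\overline w>h$ somewhere. Pass to a subsequence that retains this property and along which either $|p_k|\to\infty$ or $p_k$ converges. In the second case, we add $\ell_k$ to both $w_k$ and $h_k$, and so assume $p_k=0$.

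For $\eta>0$ small and $L$ large, the maximum of
\[
\Phi(x,y,t)=\overline w(x,t)-h(y,t)-L|x-y|^4-\eta(t-t_1)
\]
over $\overline U\times\overline U\times[t_1,0]$ is positive, and is attained at a point $(\bar x,\bar y,\bar t)$ with $\bar x,\bar y\in U$ and $\bar t>t_1$. We fix $\eta$ and $L$.

\smallskip
\noindent\emph{Case 1: $p_k=0$ and $\bar x=\bar y$.} Let $A=\eta/(8C_0)$, and choose $r$ with $8Lr^2\le A$ and $B_r(\bar x)\Subset U$. For $x,y\in\overline{B_r}(\bar x)$, we have $L|x-y|^4\le A|x-\bar x|^2+A|y-\bar x|^2$. Define the continuous functions
\[
m_-(t)=\min_{y\in\overline{B_r}(\bar x)}\left(h(y,t)+A|y-\bar x|^2\right),\qquad m_+(t)=m_-(t)+\max\Phi+\eta(t-t_1).
\]
For $x\in\overline{B_r}(\bar x)$, they satisfy
\[
\overline w(x,t)\le m_+(t)+A|x-\bar x|^2,\qquad-h(x,t)\le-m_-(t)+A|x-\bar x|^2.
\]
Take $0<\tau<\bar t-t_1$ so small that $m_\pm$ oscillate by at most $Ar^2$ on the interval $J=(\bar t-\tau,\min\{\bar t+\tau,0\}]$. On $\partial_p(B_r(\bar x)\times J)$, we then have
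\[
\overline w\le m_+(\bar t-\tau)+2A|x-\bar x|^2,\qquad-h\le-m_-(\bar t-\tau)+2A|x-\bar x|^2,
\]
and the same holds for $w_k=v_k$ and $-h_k$, up to errors that tend to zero uniformly. Apply Lemma \ref{parab} to $v_k$, and to $-h_k$ with the zero weight. The integral of $g_k$ over the range of $v_k$ tends to zero, so
\[
\overline w(\bar x,\bar t)-h(\bar x,\bar t)\le m_+(\bar t-\tau)-m_-(\bar t-\tau)+4C_0A\tau.
\]
The left-hand side equals $m_+(\bar t)-m_-(\bar t)$. Hence $\eta\tau\le4C_0A\tau=\eta\tau/2$, a contradiction.

\smallskip
\noindent\emph{Case 2: $|p_k|\to\infty$, or $p_k=0$ and $\bar x\ne\bar y$.} Put $P_k=1+|p_k|$ and $\bar q=4L|\bar x-\bar y|^2(\bar x-\bar y)$. There is $\theta>0$ such that, for large $k$,
\[
|p_k+q|\ge\theta P_k\qquad\text{whenever }|q-\bar q|\le\theta.
\]
Since $|v_k|\le CP_k$ and $[g_k]\to0$, there are adapted measures $\nu_k$ of mass $o(P_k)$. Set
\[
b_k=\frac8{\lambda\theta^2P_k^2},\qquad\Theta_k(s)=s+b_k\int_0^s\nu_k((-\infty,\sigma])\,d\sigma,\qquad\tilde w_k=\Theta_k(v_k)-p_k\cdot x.
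\]
Then $\Theta_k''=b_k\nu_k$ and $1\le\Theta_k'\le1+\epsilon_k/P_k$, with $\epsilon_k\to0$. In particular, $\tilde w_k-w_k\to0$ uniformly.

Let $\phi$ touch $\tilde w_k$ from above at $z$, with $|\nabla\phi(z)-\bar q|\le\theta$ and $D^2\phi(z)\le M$. We apply Lemma \ref{chain} to $\phi+p_k\cdot x$. As $1\le a\le1+\epsilon_k\le2$, the last term in \eqref{chainineq} is nonpositive, and so
\begin{equation}\label{absorbed}
\partial_t\phi(z)\le aF_k(z,M/a)\le F_k(z,M)+2n\Lambda\epsilon_k\|M\|.
\end{equation}

We now double the variables. Along a subsequence, there are points $(\hat x_k,\hat t_k)\to(\bar x,\bar t)$ at which $w_k$ tends to $\overline w(\bar x,\bar t)$. As each $w_k$ is continuous, we may take $\hat t_k<0$. Let $\sigma_k=|\hat t_k|/k$ and, for $\iota_k\in(0,1/k)$ to be chosen, maximise
\begin{multline*}
\left[\tilde w_k(x,t)-\eta(t-t_1)-|x-\bar x|^4-(t-\bar t)^2+\frac{\sigma_k}t\right]\\
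-\left[h_k(y,s)+|y-\bar y|^4-\frac{\sigma_k}s\right]-L|x-y|^4-\frac{(t-s)^2}{\iota_k}
\end{multline*}
over $(\overline U\times[t_1,0))^2$. The value at $(\hat x_k,\hat t_k,\bar y,\hat t_k)$ tends to $\max\Phi$. Therefore the maximum points $(x_k,t_k,y_k,s_k)$ converge to $(\bar x,\bar t,\bar y,\bar t)$, are interior for large $k$, and satisfy $|t_k-s_k|\le C\sqrt{\iota_k}$.

Apply the theorem on sums \cite[Theorem 3.2]{CIL}, with parameter $1$, to the two brackets, treating time as an additional space variable. The Hessian of the last two terms does not mix space and time. We obtain a limiting superjet $(\tau_k,q_k,X_k+o(1))$ of $\tilde w_k$ at $(x_k,t_k)$ and a limiting subjet $(\tau_k',q_k',Y_k+o(1))$ of $h_k$ at $(y_k,s_k)$, where only spatial Hessians are recorded. They satisfy $q_k\to\bar q$,
\begin{equation}\label{taus}
\tau_k-\tau_k'=\eta+2(t_k-\bar t)+\frac{\sigma_k}{t_k^2}+\frac{\sigma_k}{s_k^2}\ge\eta+o(1),
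\end{equation}
and
\[
X_k\xi\cdot\xi-Y_k\xi'\cdot\xi'\le R|\xi-\xi'|^2\qquad\text{for all }\xi,\xi'\in\R^n,
\]
where $R>0$ depends only on $L$ and $U$. In particular $X_k\le RI$, so
\[
M_ke\cdot e:=\max_\xi\left(X_k\xi\cdot\xi-2R|\xi-e|^2\right)
\]
defines a symmetric matrix, and $M_ke\cdot e\le Y_k\xi'\cdot\xi'+2R|\xi'-e|^2$ for all $\xi'$. Taking $\xi,\xi'\in\{0,e\}$, we find
\[
X_k\le M_k\le Y_k,\qquad\|M_k\|\le2R.
\]
From \eqref{absorbed} and the inequality for $h_k$,
\[
\tau_k-\tau_k'\le F_k(x_k,t_k,M_k)-F_k(y_k,s_k,M_k)+o(1).
\]
Choose $\iota_k$ so small that $|F_k(y,t,M)-F_k(y,s,M)|\le1/k$ whenever $\|M\|\le2R$ and $|t-s|\le C\sqrt{\iota_k}$. By \eqref{flat}, the right-hand side tends to zero, which contradicts \eqref{taus}.
\end{proof}

\begin{corollary}\label{stability}
Let $F_k$ satisfy \textbf{\upshape A1} and \eqref{flat}, and converge locally uniformly to $F_\infty=F_\infty(M)$. Let $v_k$ be subsolutions of $\partial_tv_k\le F_k(x,t,D^2v_k)+g_k(v_k)$ in $Q$, with $[g_k]\to0$. If $w_k=v_k-\ell_k$ is locally uniformly bounded, then its upper limit is a viscosity subsolution of $\partial_tw\le F_\infty(D^2w)$ in $Q$.
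\end{corollary}

\begin{proof}
Suppose $\overline w-\phi$ has a zero local maximum, relative to $Q$, at a point $z_0$ where $\partial_t\phi>F_\infty(D^2\phi)$. For small $r$ and large $k$, the function
\[
h=\phi+|x-x_0|^4+(t-t_0)^2-r^4
\]
is a supersolution for $F_k$ in $Q'=B_r(x_0)\times(t_0-r^2,\min\{t_0+r^2,t_2\}]$, and $\overline w\le h$ on $\partial_pQ'$. Proposition \ref{comparison} gives $\overline w(z_0)\le h(z_0)=\overline w(z_0)-r^4$, which is absurd.
\end{proof}

\section{Local H\"older estimates}\label{holdersec}

The results of this section and the next concern the class $\cS(g)$, so they involve no regularity of the coefficients.

\subsection{H\"older continuity across the pole}
We start with a decay of the oscillation for weights that are small away from one level.

\begin{lemma}\label{oscillation}
There is a universal $\theta\in(0,1/2)$ with the following property. Let $w\in\cS(g)$ in $G_1$, with $|w|\le1$ and $[g]\le\theta$. Assume that $g(s)\le\theta/|s-c|$ for some $c\in\R$ and all $|s|\le1$. Then $\osc_{G_\theta}w\le2-\theta$.
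\end{lemma}

\begin{proof}
Otherwise, there are counterexamples $w_k$, $g_k$, $c_k$ with $\theta=1/k$. Changing signs and passing to a subsequence, we may assume $c_k\ge0$ and $\min\{c_k,1\}\to c\in[0,1]$. Then
\begin{equation}\label{away}
g_k\to0\quad\text{uniformly on compact subsets of }[-1,1]\setminus\{c\}.
\end{equation}
The functions $1+\min\{w_k,-1/4\}$ are nonnegative, satisfy $\partial_th\ge\Mm(D^2h)-o(1)$, and have infimum at most $1/k$ in $G_{1/k}$. By the weak Harnack inequality, the measure of
\[
E_k=\{w_k>-1/2\}\cap\left(B_{3/4}\times(-3/4,-1/4)\right)
\]
tends to zero. The weak type inequality for the parabolic maximal function then provides, for large $k$, points $z_k=(x_k,t_k)\in\left(B_{1/8}\times(-5/8,-1/2)\right)\setminus E_k$ with
\begin{equation}\label{density}
|E_k\cap\{d(\cdot,z_k)<r\}|\le|E_k|^{1/2}r^{n+2}\qquad\text{for all }r>0.
\end{equation}
We may assume that $z_k$ converges. Let $r_k$ be the largest $r\in(0,1/4]$ such that
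\[
w_k\le-1/4\qquad\text{in }\{|x-x_k|^2\le t-t_k\le r^2\}.
\]
It exists because $w_k$ is continuous and $w_k(z_k)\le-1/2$.

We claim that $r_k=1/4$ for large $k$. If not, consider, along a subsequence,
\[
W_k(x,t)=w_k(x_k+r_kx,t_k+r_k^2t)\qquad\text{in }Q=B_2\times(0,4].
\]
Then $W_k\in\cS(r_k^2g_k)$, and $W_k=-1/4$ at some point of $\overline{B_1}\times\{1\}$. By \eqref{density}, $|\{W_k>-1/2\}|\to0$. By Corollary \ref{stability}, the upper limit $\overline W$ satisfies $\partial_t\overline W\le\Mp(D^2\overline W)$. In view of \eqref{away}, the local maximum principle applies to $(W_k-c-\epsilon)^+$ for each $\epsilon>0$, and gives $\overline W\le c$ in $Q$. Since $\overline W(0,t)\le-1/4<c$ for $0<t<1$, \textbf{R2} improves this to $\overline W<c$ in $Q$. Thus, by \eqref{away}, $g_k(W_k)\to0$ locally uniformly in $Q$. The local maximum principle now applies to $(W_k+1/2)^+$, and gives $\overline W\le-1/2$. This is a contradiction, and the claim follows.

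Consequently, the upper limit $\overline w\le1$ of $(w_k)$ is at most $-1/4$ at some point of $G_1\cap\{t<0\}$. On the other hand, $\overline w(0,0)=1$, because $\sup_{G_{1/k}}w_k>1-1/k$. This contradicts Corollary \ref{stability} and \textbf{R2}.
\end{proof}

We fix a universal $\mu\in(0,\mu_0)$ such that $\theta^\mu\ge1-\theta/2$.

\begin{corollary}\label{qualitative}
If $u\in\cS(g)$ in $Q$, then $[u]_{\mu;Q'}<\infty$ for every compact $Q'\subset Q$.
\end{corollary}

\begin{proof}
We may assume $|u|\le N$, with $N\ge1$. If $g$ is finite, the result is contained in \textbf{R1}. Otherwise, $g(s)\le C_g/|s-s_0|$ for $|s|\le2N$. Let $r_0$ be so small that $r_0^2\max\{C_g,(1+N)[g]\}\le\theta$ and $G_{r_0}(z_0)\subset Q$ for all $z_0\in Q'$. Put $r_j=\theta^jr_0$ and $S_j=\theta^{j\mu}N$, so that $r_j/S_j\le r_0$.

Suppose $\osc_{G_{r_j}(z_0)}u\le2S_j$, as is the case for $j=0$. Rescale as in Remark \ref{scaling}, with $r=r_j$, $S=S_j$ and $m$ the midpoint of the range of $u$ in $G_{r_j}(z_0)$. By \eqref{sc1}, Lemma \ref{oscillation} applies, and gives the same bound for $j+1$.
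\end{proof}

\subsection{Uniform estimates}
We now remove the dependence on the pointwise size of $g$, and allow any affine function to be subtracted. We use a blow-up argument in the manner of Simon \cite{S}.

\begin{theorem}\label{holder}
Let $v\in\cS(g)$ in $G_1$, with $[g]\le1$, and let $\ell$ be affine. If $|v-\ell|\le1$ in $G_1$, then $[v-\ell]_{\mu;G_{1/2}}\le C$, for a universal constant $C$.
\end{theorem}

\begin{proof}
Suppose $w_k=v_k-\ell_k$ satisfy the hypotheses and $[w_k]_{\mu;G_{1/2}}\to\infty$. Let $D(z)=3/4-d(z,0)$ and
\[
N_k=\sup_{z\ne z'\in G_{3/4}}\min\{D(z),D(z')\}^\mu\,\frac{|w_k(z)-w_k(z')|}{d(z,z')^\mu}.
\]
Then $N_k\to\infty$, and $N_k$ is finite by Corollary \ref{qualitative}. Choose $z_k$ and $z_k'$, with $t_k'\le t_k$, at which the quotient exceeds $N_k/2$. Write
\[
r_k=d(z_k,z_k'),\qquad D_k=\min\{D(z_k),D(z_k')\},\qquad S_k=|w_k(z_k)-w_k(z_k')|.
\]
From $2\ge S_k\ge\frac12N_k(r_k/D_k)^\mu$, we get $r_k/D_k\to0$ and $r_k/S_k\to0$. In $G_{D_k/(2r_k)}$, the functions
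\[
W_k(x,t)=\frac{w_k(x_k+r_kx,t_k+r_k^2t)-w_k(z_k)}{S_k}
\]
have $\mu$-H\"older seminorm at most $4$. They vanish at the origin and have modulus one at a point of $\overline{G_1}$. Hence a subsequence converges locally uniformly in $\R^n\times(-\infty,0]$ to a nonconstant function $W$, with the same bound on its seminorm.

Each $W_k$ differs by an affine function from an element of $\cS(\tilde g_k)$, and $[\tilde g_k]\le3(r_k/S_k)^2\to0$ by \eqref{sc1}. Corollary \ref{stability}, applied to $\pm W_k$, shows that $W\in\cS(0)$. By \textbf{R1},
\[
\osc_{G_2}W\le CR^{-\mu_0}\osc_{G_R}W\le CR^{\mu-\mu_0}\longrightarrow0\qquad\text{as }R\to\infty,
\]
whereas $\osc_{G_2}W\ge1$.
\end{proof}

\section{Optimal growth of nonnegative solutions}\label{growthsec}

\begin{theorem}\label{growth}
Let $u\ge0$ be a bounded function in $\cS(g)$ in $G_1$, and let $g$ satisfy \eqref{M}. There is a universal constant $C$ such that
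\[
\sup_{G_r(z_0)}u\le C\,u(z_0)+C\left(\|u\|_{L^\infty(G_1)}+K^{\frac1{2-\gamma}}\right)r^{\frac2{2-\gamma}}
\]
for all $z_0\in G_{1/2}$ and $0<r\le1/2$.
\end{theorem}

\begin{proof}
There is a universal $\delta\in(0,1)$ such that every $w\in\cS(\tilde g)$ with $0\le w\le1$ in $G_1$, $w(0,0)\le\delta$ and $[\tilde g]\le\delta$ satisfies $w\le1/4$ in $G_{1/2}$. Indeed, by Theorem \ref{holder}, a sequence of counterexamples with $\delta\to0$ has a subsequence converging uniformly in $G_{1/2}$. The limit is nonnegative, vanishes at the origin, and belongs to $\cS(0)$ by Corollary \ref{stability}. By \textbf{R2}, it vanishes identically, a contradiction.

Let $N=4\|u\|_\infty+\delta^{-1}K^{\frac1{2-\gamma}}$, $r_j=2^{-j}$ and $S_j=\max\{Nr_j^{1+\alpha},u(z_0)/\delta\}$. We have $u\le S_1$ in $G_{r_1}(z_0)$. If $u\le S_j$ in $G_{r_j}(z_0)$, then by \eqref{sc2} the previous paragraph applies to $u(x_0+r_jx,t_0+r_j^2t)/S_j$. Hence $u\le S_j/4\le S_{j+1}$ in $G_{r_{j+1}}(z_0)$. The result follows by induction, since $1+\alpha=2/(2-\gamma)$.
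\end{proof}

\section{Sharp local regularity estimates}\label{localsec}

From now on, solutions may change sign.

\begin{lemma}\label{step}
Let $0<\beta<\alpha_F$. There are $\rho,\delta\in(0,1/2)$, depending only on $n$, $\lambda$, $\Lambda$, $\alpha_F$, $C_F$ and $\beta$, with the following property. Let $v$ solve \eqref{E} in $G_1$, where $F$ satisfies \textbf{\upshape A1}--\textbf{\upshape A3}, $\omega(2)\le\delta$ and $[g]\le\delta$. Then
\[
\sup_{G_1}|v-\ell|\le1\ \text{ for some }\ell\quad\Longrightarrow\quad\sup_{G_\rho}|v-\ell'|\le\rho^{1+\beta}\ \text{ for some }\ell'.
\]
\end{lemma}

\begin{proof}
Fix $\rho$ with $C_F(2\rho)^{1+\alpha_F}<\rho^{1+\beta}/2$. Suppose there are counterexamples $v_k$, $\ell_k$, $F_k$, $g_k$ with $\delta=1/k$. By Theorem \ref{holder}, we may assume that $w_k=v_k-\ell_k$ converges uniformly in $\overline{G_{1/2}}$ to a function $w$. By \textbf{R3}, there are solutions of
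\[
\partial_th_k=F_k(x,t,D^2h_k)\ \text{ in }G_{1/2},\qquad h_k=w\ \text{ on }\partial_pG_{1/2},
\]
with $|h_k|\le1$, and a subsequence of them converges uniformly. Proposition \ref{comparison}, applied to $(v_k,h_k)$ and to $(-v_k,-h_k)$, shows that the limit is $w$. By \textbf{A3}, there are affine functions $\tilde\ell_k$ with $|h_k-\tilde\ell_k|\le\rho^{1+\beta}/2$ in $G_\rho$. For large $k$, the conclusion then holds with $\ell'=\ell_k+\tilde\ell_k$, a contradiction.
\end{proof}

\begin{theorem}\label{local}
Let $F$ satisfy \textbf{\upshape A1}--\textbf{\upshape A3}, and let $g$ satisfy \eqref{M}, with $0<\gamma<1$. Let $0<\beta\le\frac\gamma{2-\gamma}$ and $\beta<\alpha_F$. Then every bounded viscosity solution of \eqref{E} in $G_1\subset\Omega_T$ satisfies
\[
\|u\|_{\Cb(G_{1/2})}\le C\left(\|u\|_{L^\infty(G_1)}+K^{\frac1{2-\gamma}}\right),
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\omega$, $\alpha_F$, $C_F$ and $\beta$.
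\end{theorem}

\begin{proof}
Take $\rho$ and $\delta$ from Lemma \ref{step}, and $r_0\le1/2$ with $\omega(2r_0)\le\delta$. Let $N\ge\delta^{-1}K^{\frac1{2-\gamma}}$ and $r\le r_0$. Suppose $u$ solves \eqref{E} in $G_r(z_0)$ and $|u-\ell|\le Nr^{1+\beta}$ there. Rescale with $S=Nr^{1+\beta}$. By \eqref{sc2}, the new weight satisfies $[\tilde g]\le\delta$. Lemma \ref{step} thus gives an affine $\ell'$ with $|u-\ell'|\le N(\rho r)^{1+\beta}$ in $G_{\rho r}(z_0)$. Iterating, we obtain
\begin{equation}\label{iterate}
\sup_{G_r(z_0)}|u-\ell|\le Nr^{1+\beta}\quad\Longrightarrow\quad\inf_{\ell'}\sup_{G_s(z_0)}|u-\ell'|\le\rho^{-2}Ns^{1+\beta}\ \text{ for }s\le r.
\end{equation}
We use this for $z_0\in G_{1/2}$, with $r=r_0$, $\ell=0$ and $N=r_0^{-2}\|u\|_\infty+\delta^{-1}K^{\frac1{2-\gamma}}$, and conclude by \eqref{camp}.
\end{proof}

\begin{remark}\label{borderline}
Let $u\ge0$ and $g(s)=\gamma|s|^{\gamma-1}$. Suppose that, for some $\beta\le\alpha$, solutions of $|F(x,t,D^2h)-\partial_th|\le c$ satisfy the estimate in \textbf{A3} with exponent $\beta$, and with $\sup|h|+cr^2$ on the right-hand side. Then $u$ is locally of class $\Cb$, with no loss in the exponent. This follows from Theorem \ref{growth} by the argument of \cite[Section 6]{ASU}. Indeed, write $u(z_0)=N\sigma^{1+\alpha}$, with $N=1+4\|u\|_\infty$. If $\sigma>0$, Theorems \ref{growth} and \ref{holder}, applied at scale $\sigma$, give $u(z_0)/2\le u\le Cu(z_0)$ in $G_{\kappa\sigma}(z_0)$, with $\kappa$ universal. For $r\le\kappa\sigma$, the assumed estimate then gives \eqref{camp}, with $CN$ in place of $N$. For $r\ge\kappa\sigma$, Theorem \ref{growth} gives it with $\ell=0$.
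\end{remark}

\section{Sharp estimates up to the boundary}\label{globalsec}

We need two analogues of Lemma \ref{step}, for the initial and the lateral boundary. Neither uses \textbf{A3}.

\begin{lemma}\label{bstep}
Let $0<\beta<1$. There are $\rho,\delta\in(0,1/4)$, depending only on $n$, $\lambda$, $\Lambda$ and $\beta$, with the following property. Let $\Omega$ be open, and let $v\in C((\overline\Omega\cap B_1)\times\overline J)$ solve \eqref{E} in $D=(\Omega\cap B_1)\times J$, where $F$ satisfies \textbf{\upshape A1} and $[g]\le\delta$. Assume that $w=v-\ell$ satisfies
\[
|w|\le1\ \text{ in }D,\qquad|w|\le\delta\ \text{ on }(\partial\Omega\cap B_1)\times J.
\]
\begin{enumerate}
\item[(a)] If $J=(0,1]$ and $|w(\cdot,0)|\le\delta$, then $|w|\le\rho^{1+\beta}$ in $D\cap\{d(\cdot,0)\le\rho\}$.
\item[(b)] If $J=(-1,0]$, \textbf{\upshape A4} holds with $\omega(2)\le\delta$, and
\[
B_1\cap\{x_n>\delta\}\subset\Omega\cap B_1\subset\{x_n>-\delta\},
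\]
then $|w-ax_n|\le\rho^{1+\beta}$ in $D\cap G_\rho$, for some $|a|\le C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\rho$ with $(C_1+1+2n\Lambda)\rho^2\le\rho^{1+\beta}/2$, and consider counterexamples with $\delta=1/k$. Let $W_k$ equal $\max\{w_k,1/k\}$ in $D_k$, and $1/k$ elsewhere in $Q$. Here $Q=B_1\times(-1,1]$ in case (a), and $Q=G_1$ in case (b).

The function $V_k=W_k+\ell_k$ is a continuous subsolution of $\partial_tV_k\le\Mp(D^2V_k)+g_k(V_k)$ in $Q$. Indeed, near a point where $W_k>1/k$, it coincides with $v_k$. At any other point, it is touched from below by the affine function $\ell_k+1/k$, from which it inherits both conditions in Definition \ref{defsol}. By Corollary \ref{stability}, the upper limit $\overline W\le1$ satisfies $\partial_t\overline W\le\Mp(D^2\overline W)$ in $Q$. The same construction applies to $-w_k$.

In case (a), $\overline W=0$ for $t<0$. Comparison with $|x|^2+2n\Lambda(t+\epsilon)$, for $\epsilon\searrow0$, gives $\overline W\le|x|^2+2n\Lambda t$ for $t\ge0$. Therefore $|w_k|\le(1+2n\Lambda)\rho^2+o(1)$ in $D_k\cap\{d(\cdot,0)\le\rho\}$, a contradiction.

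In case (b), $\overline W=0$ for $x_n<0$. The standard boundary barrier, used in $\{x_n>-\epsilon\}$ with $\epsilon\searrow0$, gives $\overline W\le Cx_n^+$ in $G_{3/4}$. Therefore
\begin{equation}\label{attain}
|w_k|\le Cx_n^++o(1)\qquad\text{uniformly in }D_k\cap G_{1/2}.
\end{equation}
By Theorem \ref{holder}, a subsequence of $(w_k)$ converges locally uniformly in $G_1\cap\{x_n>0\}$ to a function $w$. We may also assume that $F_k$ converges to an operator $F_\infty(M)$. By Corollary \ref{stability}, applied to $\pm w_k$, the limit solves $\partial_tw=F_\infty(D^2w)$. By \eqref{attain}, its extension by zero is continuous in $G_{1/2}$, and $\sup_{D_k\cap G_{1/2}}|w_k-w|\to0$. With $a$ given by \textbf{R4}, we obtain $|w_k-ax_n|\le C_1\rho^2+o(1)$ in $D_k\cap G_\rho$, again a contradiction.
\end{proof}

\begin{theorem}\label{global}
Let $F$ satisfy \textbf{\upshape A1}, \textbf{\upshape A3} and \textbf{\upshape A4}, let $g$ satisfy \eqref{M}, and let $\beta$ satisfy \eqref{range}. Let $\Omega$ be a bounded $C^{1,\beta}$ domain and $\varphi\in\Cb(\overline{\Omega_T})$. If $u\in C(\overline{\Omega_T})$ solves \eqref{E} in $\Omega_T$ and $u=\varphi$ on $\partial_p\Omega_T$, then
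\[
\|u\|_{\Cb(\overline{\Omega_T})}\le C\left(\|\varphi\|_{\Cb(\overline{\Omega_T})}+K^{\frac1{2-\gamma}}\right),
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\omega$, $\alpha_F$, $C_F$, $\beta$, $\Omega$ and $T$.
\end{theorem}

\begin{proof}
Let $S=\|u\|_\infty$. Lemma \ref{parab}, applied to $\pm u$, gives $S\le\sup_{\partial_p\Omega_T}|u|+CA+CKS^\gamma/A$ for every $A>0$. Choosing $A=S/(2C)$, we deduce
\begin{equation}\label{sup}
\|u\|_\infty\le C\Big(\sup_{\partial_p\Omega_T}|u|+K^{\frac1{2-\gamma}}\Big).
\end{equation}

Let $\rho$ be as in Lemma \ref{bstep}, and let $\delta$ be the smaller of the constants in Lemmas \ref{step} and \ref{bstep}. In coordinates centred at a point of $\partial\Omega$, with inner normal $e_n$, we have
\begin{equation}\label{domain}
B_s\cap\{x_n>C_\Omega s^{1+\beta}\}\subset\Omega\cap B_s\subset\{x_n>-C_\Omega s^{1+\beta}\},\qquad0<s\le1.
\end{equation}
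Put $C_2=C_1/(1-\rho^\beta)$, and fix $r_0\le\min\{1/2,\sqrt T\}$ with $\omega(2r_0)\le\delta$ and $(1+C_2)C_\Omega r_0^\beta\le\delta/2$. Write $\|\varphi\|$ for the norm in the statement, and $\ell_{z_0}$ for the first order spatial Taylor polynomial of $\varphi$ at $z_0$. Set
\[
N=\delta^{-1}r_0^{-2}\left(\|u\|_\infty+2\|\varphi\|+K^{\frac1{2-\gamma}}\right).
\]
By \eqref{sc2}, all the rescaled weights below satisfy $[\tilde g]\le\delta$. In view of \eqref{camp} and \eqref{sup}, it suffices to prove
\begin{equation}\label{goal}
\inf_\ell\sup_{\Omega_T\cap G_s(z_0)}|u-\ell|\le CNs^{1+\beta}
\end{equation}
for $z_0\in\Omega_T$ and $s>0$. For $s\ge r_0$, this is clear.

\smallskip
\noindent\emph{Step 1: initial points.} Let $z_0\in\overline\Omega\times\{-T\}$ and $r_j=\rho^jr_0$. On $\partial_p\Omega_T$, we have $|u-\ell_{z_0}|\le\delta Nd(\cdot,z_0)^{1+\beta}$. By induction, Lemma \ref{bstep}(a) gives $|u-\ell_{z_0}|\le Nr_j^{1+\beta}$ in $\Omega_T\cap\{d(\cdot,z_0)\le r_j\}$. Hence
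\[
|u-\ell_{z_0}|\le CNd(\cdot,z_0)^{1+\beta}\qquad\text{in }\Omega_T.
\]
This proves \eqref{goal} at any point $(x_0,t_0)\in\overline{\Omega_T}$ when $s^2\ge t_0+T$. It also shows that
\begin{equation}\label{initial}
|u-\varphi|\le CN\min\{r_0,\sqrt{t+T}\}^{1+\beta}\qquad\text{in }\Omega_T.
\end{equation}

\noindent\emph{Step 2: lateral points.} Let $z_0\in\partial\Omega\times(-T,0]$, and use the coordinates in \eqref{domain}. Let $s_j=\rho^j\min\{r_0,\sqrt{t_0+T}\}$. We claim that, for some $N'=CN\ge N$, there are numbers $a_j$ with $a_0=0$,
\[
|u-\ell_{z_0}-a_jx_n|\le N's_j^{1+\beta}\ \text{ in }\Omega_T\cap G_{s_j}(z_0),\qquad|a_{j+1}-a_j|\le C_1N's_j^\beta.
\]
For $j=0$, the first bound follows from \eqref{initial}. If $a_0,\dots,a_j$ have been found, then $|a_j|\le C_2N'r_0^\beta$. On the part of the lateral boundary lying in $G_{s_j}(z_0)$, we thus have
\[
|u-\ell_{z_0}-a_jx_n|\le\left(\|\varphi\|+C_2C_\Omega N'r_0^\beta\right)s_j^{1+\beta}\le\delta N's_j^{1+\beta}.
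\]
After rescaling with $r=s_j$ and $S=N's_j^{1+\beta}$, Lemma \ref{bstep}(b) provides $a_{j+1}$. Together with Step 1, the claim gives \eqref{goal} at lateral points, for all $s>0$.

\smallskip
\noindent\emph{Step 3: interior points.} Let $z_0\in\Omega_T$ and
\[
r=\min\{r_0,\dist(x_0,\partial\Omega),\sqrt{t_0+T}\}.
\]
If $s\ge\dist(x_0,\partial\Omega)$, then $G_s(z_0)\subset G_{2s}(x_0',t_0)$ for some $x_0'\in\partial\Omega$. So the previous steps give \eqref{goal} for all $s\ge r$. Since $G_r(z_0)\subset\Omega_T$, the case $s<r$ follows from the case $s=r$ and \eqref{iterate}.
\end{proof}

\section{The limiting free boundary problem}\label{limitsec}

We return to \eqref{fbp}. Denote its right-hand side by $f(u)$, and let $g(s)=\gamma\bar a|s|^{\gamma-1}$, where $\bar a=\max\{|a_+|,|a_-|\}>0$. This weight satisfies \eqref{M} with $K=2\bar a$. A \emph{viscosity solution} of \eqref{fbp} is a continuous function $u$ that solves the equation in $\{u\ne0\}$, and such that $u$ and $-u$ satisfy Definition \ref{defsol}(ii) on $\{u=0\}$. It is then a solution of \eqref{E}.

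Let $0\le\chi_\varepsilon\le1$ be Lipschitz functions that vanish near the origin and converge to $1$ locally uniformly in $\R\setminus\{0\}$. The penalised equation is
\begin{equation}\label{pen}
F(x,t,D^2u_\varepsilon)-\partial_tu_\varepsilon=\chi_\varepsilon(u_\varepsilon)f(u_\varepsilon)\qquad\text{in }\Omega_T.
\end{equation}
For $a_+=1$ and $a_-=0$, this includes the approximation used in \cite{ASU}.

\begin{theorem}\label{limit}
Let $F$ satisfy \textbf{\upshape A1}--\textbf{\upshape A3}, and let $\beta$ satisfy \eqref{range}. Let $u_\varepsilon\in C(\overline{\Omega_T})$ be solutions of \eqref{pen} that are uniformly bounded on $\partial_p\Omega_T$. Then a subsequence converges locally uniformly, together with the gradients, to a bounded viscosity solution $u_0$ of \eqref{fbp}. Moreover, every bounded viscosity solution $u$ of \eqref{fbp}, and in particular $u_0$, has the following properties.
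\begin{enumerate}
\item[(i)] It is locally of class $\Cb$ in $\Omega_T$.
\item[(ii)] If $u\ge0$ in $G_R(z_0)\subset\Omega_T$ and $u(z_0)=0$, then, for a universal $C$,
\[
\sup_{G_r(z_0)}u\le C\left(R^{-\frac2{2-\gamma}}\|u\|_\infty+\bar a^{\frac1{2-\gamma}}\right)r^{\frac2{2-\gamma}},\qquad0<r\le R.
\]
\item[(iii)] Suppose \textbf{\upshape A4} holds, $\Omega$ is of class $C^{1,\beta}$ and $\varphi\in\Cb(\overline{\Omega_T})$. If $u$ takes the values $\varphi$ continuously on $\partial_p\Omega_T$, then $u\in\Cb(\overline{\Omega_T})$. This applies to $u_0$ when $u_\varepsilon=\varphi$ on $\partial_p\Omega_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $u_\varepsilon$ solves \eqref{E} with the finite weight $\chi_\varepsilon g$, which satisfies \eqref{M} with $K=2\bar a$. Estimate \eqref{sup} uses no regularity of $\Omega$, so the family is uniformly bounded. By Theorem \ref{local} and scaling, it is locally bounded in $\Cb$. Hence a subsequence converges as stated. The limit solves the equation in $\{u_0\ne0\}$ by the stability of viscosity solutions. It satisfies the free boundary condition because it is differentiable in $x$.

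Properties (i), (ii) and (iii) follow from Theorems \ref{local}, \ref{growth} and \ref{global}, respectively. If $u_\varepsilon=\varphi$ on $\partial_p\Omega_T$, Theorem \ref{global} applies to $u_\varepsilon$ as well. The convergence is then uniform in $\overline{\Omega_T}$, and $u_0$ takes the values $\varphi$.
\end{proof}

\begin{remark}\label{sharp}
For the heat operator and $a_+=1$, the functions
\[
\left(\frac\gamma{\alpha(1+\alpha)}\right)^{\frac1{2-\gamma}}(x_1^+)^{1+\alpha}\qquad\text{and}\qquad\left(\gamma(2-\gamma)(t_0-t)^+\right)^{\frac{1+\alpha}2}
\]
solve \eqref{fbp}. So the exponent $\alpha$ cannot be improved, either in space or in time.

Condition \eqref{M} is also necessary for a uniform estimate with this exponent. Let $g$ be finite and positive, and let $u''=g(u)$, with $u(0)=s$ and $u'(0)=0$. Suppose the $\alpha$-H\"older seminorm of $u'$ on $[0,x]$ is at most $N$, and put $P=u'(x)$. Then $u'\ge P/2$ on an interval of length $(P/(2N))^{1/\alpha}$, so $u(x)-s\ge\frac P2(P/(2N))^{1/\alpha}$. Therefore
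\[
\int_s^{u(x)}g=\frac{P^2}2\le2N^{2-\gamma}\,(u(x)-s)^\gamma.
\]
\end{remark}

\end{document}
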